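\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Inverse problems with rational energy dependence]{Inverse spectral and scattering problems on the half-line for Schr\"odinger equations with rational energy dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the inverse problem for half-line Schr\"odinger equations whose potential is rational in the spectral parameter, with any number $N$ of real poles of order at most two. The assumptions are of positivity type; neither smoothness nor decay is required. One scalar Weyl function determines all $2N$ coefficients, and up to an explicit rational factor the Weyl functions are exactly the Herglotz functions. For square-integrable coefficients we describe all reflection coefficients and prove a nonlinear Plancherel identity. The main new tool is an ordering theorem for canonical systems with several poles.
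\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the inverse spectral and scattering theory of the energy-dependent Schr\"odinger equation
\begin{equation}\label{eq:main}
 -y''=\sigma(\lambda)y,\qquad
 \sigma(\lambda)=\sum_{j=1}^N\bigl(\zeta_j\,\omega_j+\zeta_j^2\,\upsilon_j\bigr),\qquad
 \zeta_j=\frac1{c_j-\lambda},
\end{equation}
on an interval $[0,L)$. The real poles $c_1<\dots<c_N$ are fixed. The unknowns are the length $L\in(0,\infty]$, real distributions $\omega_j\in H^{-1}_{\loc}[0,L)$, and non-negative locally finite measures $\upsilon_j$ on $[0,L)$. We call this collection a \emph{string}.

For $N=1$ and $z=\zeta_1$, equation \eqref{eq:main} is the generalized indefinite string $-y''=z\omega y+z^2\upsilon y$. A Liouville transformation brings to this form the equation
\begin{equation}\label{eq:HM}
 -y''+qy+2zpy=z^2y
\end{equation}
with a Miura potential $q=u'+u^2$, studied by Hryniv and Manko \cite{HM}. Adding poles at finite energies to \eqref{eq:HM} leads to $N>1$. Rational potentials occur in the Lax pairs of the multicomponent integrable systems of Bolsinov, Konyaev and Matveev \cite{KM}, and their spectral theory is among the research topics in \cite[Section~5.5]{BKM}. They also describe light in layered media with several resonance frequencies.

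Our standing assumption is the analogue of the Miura condition. For real $\lambda\ne c_j$, put
\[
 \ft_\lambda[g]=\int_0^L|g'|^2dx-\sigma(\lambda)(|g|^2),\qquad g\in H^1_{\mathrm c}[0,L).
\]
Let $\be=(e_1,\dots,e_{N-1})$ with $c_i<e_i<c_{i+1}$. A string is \emph{$\be$-definite} if $\ft_{e_i}\ge0$ for all $i$, and \emph{definite} if this holds for some $\be$. When the double poles are present from the origin on, definiteness is equivalent to the absence of non-real eigenvalues on all subintervals $[0,x]$. Without definiteness, uniqueness in the inverse problem fails. Both facts are proved in Subsection~\ref{ssec:def}. With $\be$ we associate
\[
 k(\lambda)=\frac{\prod_{i}(e_i-\lambda)}{\prod_j(c_j-\lambda)}=\sum_{j=1}^N\beta_j\zeta_j,
 \qquad \beta_j>0,\quad \sum_j\beta_j=1 .
\]

Let $\theta$ and $\phi$ solve \eqref{eq:main} with $\theta(0)=\phi'(0-)=1$ and $\theta'(0-)=\phi(0)=0$. The \emph{Weyl function} of the string is
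\begin{equation}\label{eq:M}
 M(\lambda)=-\lim_{x\uparrow L}\frac{\theta(x,\lambda)}{\phi(x,\lambda)},\qquad\lambda\in\bC_+ .
\end{equation}
Continue the equation to $x<0$ by $-y''=k^2y$. There the solution $\theta+M\phi$ is a multiple of $e^{ikx}+re^{-ikx}$, where
\[
 r=\frac{i-m}{i+m},\qquad m=\frac Mk ,
\]
and $r$ is the \emph{reflection coefficient}.

Our main result is Theorem~\ref{thm:main}. It says that $M$ determines a definite string, and that the map from strings to $m$ is a bijection of the $\be$-definite strings onto \emph{all} Herglotz functions, that is, all analytic maps $\bC_+\to\bC_+\cup\bR$. Thus one scalar function carries all $2N$ coefficients, and the real spectrum, bound states included, is arbitrary. We also prove that the inverse map is continuous and give a reconstruction procedure. Theorem~\ref{thm:scat} shows that the square-integrable perturbations of $-y''=k^2y$ correspond exactly to those $r$ for which $\log(1-|r|^2)$ is integrable. Non-real bound states are not treated here.

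Inverse scattering for \eqref{eq:HM} was developed by Jaulent and Jean \cite{JJ}, Sattinger and Szmigielski \cite{SS}, and Kamimura \cite{Kam}. Hryniv and Manko \cite{HM} characterized the scattering functions for $p,u\in L^1\cap L^2$. Their passage to a first-order system through a Riccati representative is our starting point.

The closest results are those of Eckhardt and Kostenko. Extending Krein's theorem on strings \cite{KK}, they proved the case $N=1$ of Theorem~\ref{thm:main} in \cite{EK1}, by reduction to de Branges' theorem on canonical systems. For $N=1$, Theorem~\ref{thm:scat} belongs to their Szeg\H o-type theory \cite{EK2}. Its prototype is the Plancherel identity of Sylvester, Winebrenner and Gylys-Colwell \cite{SWG} for the Helmholtz equation.

For several poles, Mennicken, Sakhnovich and Tretter \cite{MST} and Sakhnovich \cite{Sa} studied inverse problems for first-order systems whose residues are normalized rank-one matrices. In \eqref{eq:main} no such normalization is available, since each pole has its own unknown travel time. We know of no earlier description of the spectral data of \eqref{eq:main} for $N>1$.

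This is also where the difficulty lies. De Branges' theorem attaches to a Herglotz function one ordered chain of transfer matrices at each pole. These chains can be interleaved in infinitely many ways, all with the same Weyl function. We show that definiteness selects exactly one interleaving, by a monotonicity argument that runs once around the extended real line (Lemma~\ref{lem:order}).

Section~\ref{sec:prelim} reduces \eqref{eq:main} to a canonical system with $N$ poles. Section~\ref{sec:direct} studies its transfer matrices and the meaning of definiteness. The inverse spectral problem is solved in Section~\ref{sec:inverse}, and the inverse scattering problem in Section~\ref{sec:scat}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Solutions and Riccati representatives}

We use the conventions of \cite[Sections~2, 3]{EK1}. The space $H^1_{\mathrm c}[0,L)$ consists of the $H^1$ functions with compact support in $[0,L)$. The formula $w'(g)=-\int wg'\,dx$ identifies $L^2_{\loc}[0,L)$ with its dual $H^{-1}_{\loc}[0,L)$; in particular, point masses at the origin are allowed. A function $y\in H^1_{\loc}[0,L)$ solves \eqref{eq:main} if, for some constant denoted $y'(0-)$,
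\begin{equation}\label{eq:weak}
 y'(0-)g(0)+\int_0^Ly'g'\,dx=\sigma(\lambda)(yg),\qquad g\in H^1_{\mathrm c}[0,L).
\end{equation}

If $\sigma(\lambda)=W'$, then $y$ and $y^{[1]}=y'+Wy$ satisfy a first-order system with locally integrable coefficients, and $y^{[1]}(0)=y'(0-)$. So initial value problems are uniquely solvable, and solutions are analytic in $\lambda$ off the poles. Since
\begin{equation}\label{eq:sign}
 \bigl(ye^{\int W}\bigr)'=y^{[1]}e^{\int W},
\end{equation}
a non-trivial real solution changes sign at each of its zeros in $(0,L)$. If a real solution $y$ is positive on the support of $g$, then testing \eqref{eq:weak} with $|g|^2/y$ gives
\begin{equation}\label{eq:ground}
 \ft_\lambda[g]=\int_0^L\Bigl|g'-\frac{y'}{y}g\Bigr|^2dx-\frac{y'(0-)}{y(0)}|g(0)|^2 ,
\end{equation}
the last term being absent if $g(0)=0$.

Given real $\alpha_j\in L^2_{\loc}[0,L)$ and non-negative locally finite measures $\nu_j$, put
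\begin{equation}\label{eq:riccati}
 a=\sum_j\beta_j\zeta_j\alpha_j,\qquad
 b=\sum_j\beta_j\zeta_j(\alpha_j^2\,dx+\nu_j),\qquad
 \sigma=kb-a^2-a' .
\end{equation}
The next lemma extends the Riccati representation of Miura potentials \cite{KPST}.

\begin{lemma}\label{lem:ric}
Formula \eqref{eq:riccati} is a bijection between the collections $(L,\alpha_j,\nu_j)$ and the $\be$-definite strings. Moreover, $\upsilon_j=\beta_j^2\nu_j$.
\end{lemma}

\begin{proof}
The function $\sigma$ in \eqref{eq:riccati} is rational in $\lambda$, vanishes at infinity, and has poles of order at most two, with leading coefficients $\beta_j^2\nu_j$. So it has the form \eqref{eq:main}. Also $\sigma(e_i)=-(u_i'+u_i^2)$ with $u_i=a(\cdot,e_i)$, whence $\ft_{e_i}[g]=\int|g'-u_ig|^2\ge0$.

Conversely, let $\ft_{e_i}\ge0$ and $\theta=\theta(\cdot,e_i)$. If $\theta(x_0)=0$, then $g=\theta\mathbf 1_{[0,x_0]}$ has $\ft_{e_i}[g]=0$. Hence $g$ minimizes the form and solves the equation. This is impossible, as $g$ vanishes on $(x_0,L)$ and $g(0)=1$. Thus $\theta>0$, and \eqref{eq:weak} gives $\sigma(e_i)=-(u_i'+u_i^2)$ with $u_i=\theta'/\theta$. No other $u_i$ has this property, because $\exp\int_0^xu_i$ must equal $\theta$.

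A rational function with at most simple poles at the $c_j$ that vanishes at infinity and at all $e_i$ is a multiple of $k$. Therefore the linear conditions $a(\cdot,e_i)=u_i$ can be satisfied, and they determine the $\alpha_j$ up to adding one common function $w$. Choose a solution, take $\nu_j=\beta_j^{-2}\upsilon_j$, and let $\sigma_0$ be given by \eqref{eq:riccati}. By the same remark, $\sigma-\sigma_0=k\chi$ with a real $\chi\in H^{-1}_{\loc}[0,L)$. Adding $w$ to all $\alpha_j$ leaves $kb-a^2$ unchanged and replaces $\sigma_0$ by $\sigma_0-kw'$. Exactly one $w$ satisfies $w'=-\chi$.
\end{proof}

\subsection{Canonical systems with several poles}

A \emph{Hamiltonian} is a tuple $H=(H_1,\dots,H_N)$ of measurable, real, non-negative $2\times2$ matrix functions on $[0,\infty)$ with $\sum_j\tr H_j=1$. It defines the system
\begin{equation}\label{eq:can}
 Y'=J\cH Y,\qquad \cH=\sum_j\zeta_jH_j,\qquad
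 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad Y=\binom vy .
\end{equation}
The \emph{transfer matrix} $T(s,\lambda)$ is defined by $Y(0)=T(s,\lambda)Y(s)$. We write $\eta=(1,0)^t$ and $[\xi]=\im(\xi_1\bar\xi_2)$, and $T\star w$ denotes the M\"obius action of $T$ on $w$. Solutions satisfy
\begin{equation}\label{eq:green}
 \frac{d}{ds}[Y]=-\sum_j(\im\zeta_j)\,Y^*H_jY .
\end{equation}
Let $\cN$ be the set of Herglotz functions together with the constant $\infty$. The closure $\overline{\bC_+}$ is taken in the Riemann sphere.

\begin{lemma}\label{lem:lp}
For $\lambda\in\bC_+$, the discs $T(s,\lambda)\star\overline{\bC_+}$ decrease to a point $m_H(\lambda)$ as $s\to\infty$, and $m_H\in\cN$. The set of Hamiltonians is sequentially compact in the weak-$*$ topology of $L^\infty$, and $m_H(\lambda)$ is sequentially continuous in $H$.
\end{lemma}

\begin{proof}
The disc consists of the values $v(0)/y(0)$ of the solutions with $[Y(s)]\ge0$. So the discs are nested by \eqref{eq:green}. Suppose two points belong to all of them. Then $\tr\Phi^*H_j\Phi$ is integrable on $[0,\infty)$ for each $j$, where $\Phi=T^{-1}$. Since $T'=-(J\Phi^t\cH\Phi)T$, the matrix $T$ is bounded. Hence $1=\sum\tr H_j\le\|T\|^2\sum\tr\Phi^*H_j\Phi$ is integrable, which is absurd. Montel's theorem gives $m_H\in\cN$.

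Compactness is clear. If $H^n\to H$ weakly-$*$, then $T^n(s,\lambda)\to T(s,\lambda)$ by the Arzel\`a--Ascoli theorem and the integral equation. So every limit point of $m_{H^n}(\lambda)$ lies in all discs of $H$.
\end{proof}

We call $m_H$ the Weyl function of $H$. Clearly $m_H=T(s,\cdot)\star m_s$, where $m_s$ is the Weyl function of $H(s+\cdot)$. We shall use de Branges' theorem in the following form; see \cite{dB} and \cite[Chapter~5]{Re}.

\begin{proposition}[de Branges]\label{pro:dB}
Let $N=1$ and $z=\zeta_1$. Then $H\mapsto m_H$ is a bijection onto $\cN$. Moreover, let $T(z)$ be a real entire matrix function with $T(0)=I$, $\det T=1$, and $[T(z)\xi]\ge[\xi]$ for all $z\in\bC_+$, $\xi\in\bC^2$. Then $T$ is the transfer matrix of some Hamiltonian at some $s\ge0$.
\end{proposition}

\subsection{Transformation to a canonical system}

A Hamiltonian is \emph{balanced} if $(H_j)_{11}=\beta_jh$ with one function $h$ for all $j$. Then $\cH_{11}=kh$. We put $x(s)=\int_0^sh$ and $L=x(\infty)$.

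For balanced $H$, we have $m_H\equiv\infty$ if and only if $L=0$. Indeed, if $h=0$ then $Y\equiv\eta$ is a solution. Conversely, if $m_H\equiv\infty$, then the solution with $Y(0)=\eta$ has $[Y]\ge0$ everywhere and $[Y(0)]=0$. By \eqref{eq:green}, $H_jY=0$ for all $j$, so $Y\equiv\eta$ and $h=0$.

\begin{lemma}\label{lem:transf}
Let $H$ be balanced with $L>0$. On $[0,L)$, the images of the measures $H_j(s)\,ds$ under $s\mapsto x(s)$ have the form
\begin{equation}\label{eq:meas}
 \mathsf H_j=\beta_j\begin{pmatrix}dx&\alpha_j\,dx\\ \alpha_j\,dx&\alpha_j^2\,dx+\nu_j\end{pmatrix},
\end{equation}
and so define an $\be$-definite string by \eqref{eq:riccati}. Every $\be$-definite string is generated in this way. Furthermore,
\begin{equation}\label{eq:column}
 T(s,\lambda)\eta=\binom{\theta(x(s),\lambda)}{-k(\lambda)\phi(x(s),\lambda)}\qquad\text{if }x(s)<L,
\end{equation}
the limit \eqref{eq:M} exists, and $M=km_H$.
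\end{lemma}

\begin{proof}
The image of $H_j\,ds$ is a non-negative matrix measure with upper left entry $\beta_j\,dx$. By the Cauchy--Schwarz inequality it has the form \eqref{eq:meas}.

Conversely, given the measures \eqref{eq:meas}, put $\mu=\sum\tr\mathsf H_j$ and let $x(s)$ be the generalized inverse of $x\mapsto\mu([0,x))$. Set $H_j(s)=(d\mathsf H_j/d\mu)(x(s))$ for $s<\mu([0,L))$. For larger $s$, if there are any, set $H_1=\diag(0,1)$ and $H_j=0$ for $j>1$. This balanced Hamiltonian generates the given string.

On an interval where $x(s)$ is constant, $\cH_{11}=\cH_{12}=0$ and $y$ is constant. Hence a solution of \eqref{eq:can} descends to a continuous $y$ and a left-continuous $v$ on $[0,L)$ with
\[
 y'=ay+kv,\qquad dv=-av\,dx-y\,db .
\]
Integration by parts now gives
\[
 kv(0)g(0)+\int y'g'=\int a(yg)'-\int a^2yg+k\int yg\,db=\sigma(yg).
\]
So $y$ solves \eqref{eq:main} with $y'(0-)=kv(0)$. The second row of $T^{-1}$ is therefore $(k\phi,\theta)$, which proves \eqref{eq:column}. Finally, $T(s,\lambda)\star\infty\to m_H(\lambda)$ as $s\to\infty$, and $T(s,\lambda)\eta$ is constant once $x(s)$ has reached $L$. Thus $M=km_H$.
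\end{proof}

\section{Direct spectral problem}\label{sec:direct}

\subsection{Factorization of transfer matrices}

We need to separate the singularities of a transfer matrix. Such factorizations go back to Potapov \cite{Po}; we obtain them by the colligation method of Liv\v sic and Brodskii \cite{Br}. Let $\cT$ be the class of functions
\[
 T(\lambda)=I-BF(\lambda),\qquad F(\lambda)=(K-\lambda)^{-1}B^*J .
\]
Here $K$ is a bounded operator in a real Hilbert space $\mathcal X$ (complexified when necessary), $B\colon\mathcal X\to\bR^2$ is bounded, and
\[
 K-K^*=B^*JB,\qquad \operatorname{spec}K\subset\{c_1,\dots,c_N\}.
\]
Substituting $B^*J=(K-\lambda)F(\lambda)$, we find
\begin{equation}\label{eq:J}
 T(\mu)^*JT(\lambda)-J=(\lambda-\bar\mu)F(\mu)^*F(\lambda).
\end{equation}
In particular, $\det T=1$ and $[T(\lambda)\xi]=[\xi]+\im\lambda\,\|F(\lambda)\xi\|^2$. So $T\star m\in\cN$ whenever $m\in\cN$.

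\begin{lemma}\label{lem:fact}
The class $\cT$ contains all transfer matrices and is closed under products. For every $T\in\cT$ and every $j$, we have $T=T_jT^\circ$, where $T_j\in\cT$ is analytic off $c_j$ and $T^\circ\in\cT$ is analytic at $c_j$.
\end{lemma}

\begin{proof}
For $T(s,\cdot)$, take $\mathcal X=L^2((0,s);\bR^{2N})$, $\Gamma=J(H_1^{1/2},\dots,H_N^{1/2})$ and $\Lambda=\diag(c_1I,\dots,c_NI)$, and put
\[
 Bf=\int_0^s\Gamma f,\qquad (Kf)(t)=\Lambda f(t)+\Gamma(t)^*J\int_t^s\Gamma f .
\]
Then $K-K^*=B^*JB$. For $\lambda$ off the poles, $K-\lambda$ is invertible, since $(\Lambda-\lambda)^{-1}(K-\Lambda)$ is a Volterra operator. If $f=F(\lambda)\xi$, then $Y(t)=\xi-\int_t^s\Gamma f$ solves \eqref{eq:can}, with $Y(s)=\xi$ and $Y(0)=\xi-Bf$. So $T(s,\cdot)\in\cT$.

The product of the functions given by $(K_1,B_1)$ and $(K_2,B_2)$ is given by
\begin{equation}\label{eq:cascade}
 K=\begin{pmatrix}K_1&B_1^*JB_2\\0&K_2\end{pmatrix},\qquad B=(B_1\ \ B_2).
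\end{equation}
Conversely, let $\mathcal X_1$ be the Riesz subspace of $K$ at $c_j$; it is real. By the relation $K-K^*=B^*JB$, the pair $(K,B)$ has the form \eqref{eq:cascade} with respect to $\mathcal X_1\oplus\mathcal X_1^\perp$, and $K_l-K_l^*=B_l^*JB_l$. The spectrum of $K_1$ lies in $\{c_j\}$. The operator $K_2$ is similar to the restriction of $K$ to the complementary Riesz subspace, so its spectrum omits $c_j$.
\end{proof}

We say that $T\in\cT$ \emph{divides} $m\in\cN$ if $T^{-1}\star m\in\cN$.

\begin{lemma}\label{lem:gcd}
If $T,\tilde T\in\cT$ divide the same function, then $T=GP$ and $\tilde T=G\tilde P$ with $G,P,\tilde P\in\cT$, where at each $c_j$ at least one of $P$, $\tilde P$ is analytic.
\end{lemma}

\begin{proof}
Start with $G=I$, $P=T$, $\tilde P=\tilde T$, and treat the poles in turn. Throughout, $P$ and $\tilde P$ will divide a common function $n$.

At $c_j$, write $P=P_jP^\circ$ and $\tilde P=\tilde P_j\tilde P^\circ$ as in Lemma~\ref{lem:fact}. Both $P_j$ and $\tilde P_j$ divide $n$. By Proposition~\ref{pro:dB}, they are transfer matrices of systems with the single pole $c_j$. Continue these systems by the one-pole Hamiltonians of $P_j^{-1}\star n$ and $\tilde P_j^{-1}\star n$. The two resulting Hamiltonians have Weyl function $n$, so they coincide. Hence, after exchanging the roles if necessary, $\tilde P_j=P_jR$ with $R\in\cT$.

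Replace $G$, $P$, $\tilde P$ by $GP_j$, $P^\circ$, $R\tilde P^\circ$. The new $P$ is analytic at $c_j$. Both $P$ and $\tilde P$ have been multiplied on the left by $P_j^{-1}$. So they divide a common function, and analyticity at the other poles is preserved.
\end{proof}

\subsection{The meaning of definiteness}\label{ssec:def}

The zeros of $\theta(x,\cdot)$ are the eigenvalues of \eqref{eq:main} on $[0,x]$ with the boundary conditions $y'(0-)=y(x)=0$.

\begin{proposition}
Assume that $0\in\operatorname{supp}\upsilon_j$ for all $j$. The string is definite if and only if, for every $x\in(0,L)$, all zeros of $\theta(x,\cdot)$ are real.
\end{proposition}

\begin{proof}
Let the string be definite and $\theta(x(s),\lambda)=0$ with $\lambda\in\bC_+$. Then $[T(s,\lambda)\eta]=0$ by \eqref{eq:column}. Hence $F(\lambda)\eta=0$ and $T(s,\lambda)\eta=\eta$, a contradiction. The lower half-plane follows by symmetry.

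For the converse, take $\lambda\in(c_i,c_{i+1})$ and let $X(\lambda)$ be the first zero of $\theta(\cdot,\lambda)$, or $L$ if there is none. Zeros are sign changes, so $X$ is upper semicontinuous. By \eqref{eq:ground}, $\ft_\lambda[g]\ge0$ if $g$ is supported in $[0,X(\lambda))$. On the other hand, if $g(0)\ne0$, then $\ft_\lambda[g]\to-\infty$ as $\lambda$ approaches a pole. Thus $X\to0$ at both ends of the gap, and $X$ attains a maximum $x_*=X(\lambda_*)$. If $x_*=L$, we take $e_i=\lambda_*$.

Suppose $x_*<L$. By \eqref{eq:sign} and continuity, there is $\delta>0$ such that, for real $\lambda$ near $\lambda_*$, the function $\theta(\cdot,\lambda)$ has exactly one zero in $[0,x_*+\delta]$. This zero is $X(\lambda)\le x_*$. So for $x$ slightly larger than $x_*$, the function $\theta(x,\cdot)$ has no real zeros in a fixed neighbourhood of $\lambda_*$. But $\theta(x_*,\cdot)$ vanishes at $\lambda_*$ and equals $1$ at infinity. By Hurwitz's theorem, $\theta(x,\cdot)$ has zeros in that neighbourhood, and they are non-real.
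\end{proof}

Definiteness cannot be dropped from the uniqueness theorem below. For $L=\infty$ and $\sigma=\zeta_j\delta_l$, one computes $M=1/(c_j-l-\lambda)$. So for $N=2$, the strings $\sigma=\zeta_1\delta_1$ and $\sigma=\zeta_2\delta_{1+c_2-c_1}$ have the same Weyl function. Only the first one is definite.

\section{Inverse spectral problem}\label{sec:inverse}

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $c_1<e_1<c_2<\dots<e_{N-1}<c_N$.
\begin{enumerate}
\item[(a)] A function $M$ is the Weyl function of an $\be$-definite string if and only if $M/k$ is a Herglotz function. This string is unique.
\item[(b)] Two definite strings with the same Weyl function coincide, even if they are definite with respect to different tuples.
\item[(c)] Suppose the Weyl functions of a sequence of $\be$-definite strings converge pointwise to that of an $\be$-definite string of length $L$. Then $\liminf L_n\ge L$, and the measures \eqref{eq:meas} converge vaguely on $[0,L)$.
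\end{enumerate}
\end{theorem}

We prove necessity, uniqueness and existence in (a), and then (b) and (c).

\begin{proof}[Proof of necessity]
By Lemma~\ref{lem:transf}, $M/k=m_H$ for a balanced $H$ with $L>0$. So $M/k$ belongs to $\cN$ and is not the constant $\infty$.
\end{proof}

Uniqueness rests on the following ordering property.

\begin{lemma}\label{lem:order}
Let $H$ and $\tilde H$ be balanced Hamiltonians with the same Weyl function. If $x(s)=\tilde x(\tilde s)$, then $T(s,\cdot)\eta=\tilde T(\tilde s,\cdot)\eta$.
\end{lemma}

\begin{proof}
Write $T=T(s,\cdot)$ and $\tilde T=\tilde T(\tilde s,\cdot)$, and take $G,P,\tilde P$ from Lemma~\ref{lem:gcd}.

\emph{Step 1: angles.} The set $\Omega=\overline{\bC_+}\setminus\{c_1,\dots,c_N\}$ contains $\infty$ and is simply connected. Since
\begin{equation}\label{eq:cone}
 |\xi_1+i\xi_2|^2-|\xi_1-i\xi_2|^2=4[\xi],
\end{equation}
the function $\xi_1+i\xi_2$ has no zeros on the cone $\{\xi\ne0:[\xi]\ge0\}$. Consider the covering of this cone by the pairs $(\xi,\vartheta)$, where $\vartheta$ is a value of $\arg(\xi_1+i\xi_2)$.

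For $R\in\cT$ and $\lambda\in\Omega$, the matrix $R(\lambda)$ maps the cone into itself. These maps have a unique lift to the covering that is continuous in $\lambda$ and is the identity at $\lambda=\infty$. By uniqueness, the lift of a product is the product of the lifts. For real $\lambda$, the lift acts on the angles of real vectors as an increasing homeomorphism $\Theta_R(\lambda,\cdot)$ of $\bR$. Thus
\begin{equation}\label{eq:cocycle}
 \Theta_{GP}(\lambda,\vartheta)=\Theta_G\bigl(\lambda,\Theta_P(\lambda,\vartheta)\bigr).
\end{equation}

For real $\lambda$, identity \eqref{eq:J} gives $R^tJ\,\partial_\lambda R=F^*F$, where $F$ belongs to $R$. Hence
\begin{equation}\label{eq:mono}
 \partial_\lambda\Theta_R(\lambda,0)=-\frac{\|F(\lambda)\eta\|^2}{|R(\lambda)\eta|^2}\le0 .
\end{equation}
If $R$ is analytic at $c_j$, then $\Theta_R(\cdot,0)$ extends continuously through $c_j$, and so it is non-increasing across $c_j$ as well.

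\emph{Step 2: once around the real line.} At $\lambda=e_i$ we have $\cH_{11}=0$. So $T(t,e_i)\eta$ is a positive multiple of $\eta$ for every $t$. The lifts depend continuously on $t$ and $T(0,\cdot)=I$, whence $\Theta_T(e_i,0)=0$. Likewise $\Theta_{\tilde T}(e_i,0)=0$. Since $\Theta_G(e_i,\cdot)$ is injective, \eqref{eq:cocycle} yields
\[
 \Theta_P(e_i,0)=\Theta_{\tilde P}(e_i,0)=:\vartheta_i .
\]
This also holds at $e_0=-\infty$ and $e_N=+\infty$, with $\vartheta_0=\vartheta_N=0$.

The interval $(e_{j-1},e_j)$ contains only the pole $c_j$, and one of $P,\tilde P$ is analytic there. Applying \eqref{eq:mono} to that factor, we get $\vartheta_j\le\vartheta_{j-1}$. Therefore
\[
 0=\vartheta_0\ge\vartheta_1\ge\dots\ge\vartheta_N=0 .
\]
Let $P$, say, be analytic at $c_1$. Then $\Theta_P(\cdot,0)$ is constant on $(e_0,e_1)$. By \eqref{eq:mono}, the operator $B$ belonging to $P$ satisfies $B^*J\eta=0$. So $P\eta\equiv\eta$.

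\emph{Step 3: lengths.} For $R\in\cT$, put
\[
 \ell(R)=\lim_{\lambda\to\infty}\lambda R_{21}(\lambda)=\|B^*J\eta\|^2 .
\]
This quantity is additive under products, and $\ell(R)=0$ implies $R\eta\equiv\eta$. From \eqref{eq:can} we get $T_{21}=-k\,x(s)+O(\lambda^{-2})$, so $\ell(T)=x(s)=\ell(\tilde T)$. Thus $\ell(\tilde P)=\ell(P)=0$. Consequently $\tilde P\eta\equiv\eta$, and $T\eta=G\eta=\tilde T\eta$.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let two $\be$-definite strings with $L\le\tilde L$ have the same Weyl function. Choose balanced $H$ and $\tilde H$ generating them. By Lemma~\ref{lem:order} and \eqref{eq:column}, $\theta=\tilde\theta$ and $\phi=\tilde\phi$ on $[0,L)$. By \eqref{eq:weak}, $\sigma-\tilde\sigma$ annihilates $\theta g$ and $\phi g$ for all $g\in H^1_{\mathrm c}[0,L)$. As $\theta$ and $\phi$ have no common zeros, $\sigma=\tilde\sigma$ on $[0,L)$.

Suppose $L<\tilde L$, and choose $\tilde s$ with $\tilde x(\tilde s)=L$. By \eqref{eq:M} and \eqref{eq:column}, $m=\tilde T(\tilde s,\cdot)\star\infty$. So $\tilde H(\tilde s+\cdot)$ has Weyl function $\infty$, and $\tilde h=0$ beyond $\tilde s$. This contradicts $\tilde L>L$.
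\end{proof}

\begin{proof}[Proof of existence]
Let $m$ be a Herglotz function and $\varepsilon>0$. We construct a Hamiltonian $H^\varepsilon$ in steps of length $\varepsilon$, together with functions $m^{(n)}\in\cN$, starting from $m^{(0)}=m$. Write
\[
 x_j^\varepsilon(s)=\beta_j^{-1}\int_0^s(H_j^\varepsilon)_{11}.
\]
At step $n$, choose the least $j$ for which $x^\varepsilon_j(n\varepsilon)$ is minimal. By Proposition~\ref{pro:dB}, $m^{(n)}$ is the Weyl function of a Hamiltonian $Q$ with the single pole $c_j$. On $[n\varepsilon,(n+1)\varepsilon)$, put $H^\varepsilon_j(s)=Q(s-n\varepsilon)$ and $H_l^\varepsilon=0$ for $l\ne j$. Let $m^{(n+1)}$ be the Weyl function of $Q(\varepsilon+\cdot)$.

Then $m=T^\varepsilon(n\varepsilon,\cdot)\star m^{(n)}$ for all $n$, so $H^\varepsilon$ has Weyl function $m$. Each step increases only a minimal $x^\varepsilon_j$, and by at most $\varepsilon/\min\beta_j$. Hence
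\[
 |x_j^\varepsilon(s)-x_l^\varepsilon(s)|\le\varepsilon/\min\beta_j\qquad\text{for all }s,j,l .
\]
So any weak-$*$ limit $H$ of $H^\varepsilon$ as $\varepsilon\to0$ is balanced. By Lemma~\ref{lem:lp}, such limits exist and satisfy $m_H=m$. Since $m\not\equiv\infty$, we have $L>0$, and Lemma~\ref{lem:transf} gives an $\be$-definite string with Weyl function $km$.
\end{proof}

\begin{proof}[Proof of (b)]
Take an $\be$-definite string for which $\tilde m=M/\tilde k$ is also Herglotz, where $\tilde k$ corresponds to $\tilde\be$. By (a), it suffices to show that the string is $\tilde\be$-definite. If $M\equiv0$, then $\sigma=0$ by (a), and this is clear. Otherwise, fix $i$ with $e_i\ne\tilde e_i$. After the reflection $\lambda\mapsto-\lambda$ if necessary, we may assume $e_i<\tilde e_i$.

With all arguments taken in $[0,\pi]$, we have $\arg m+\arg k=\arg\tilde m+\arg\tilde k$ in $\bC_+$. On $\Delta=(e_i,\tilde e_i)$ we have $k>0>\tilde k$, so $\arg m\to\pi$ at every point of $\Delta$. By the reflection principle, $m$ is analytic on $\Delta$, where it is negative and non-decreasing.

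Choose a balanced Hamiltonian generating the string. For $\lambda\in\Delta$, let $Y$ solve \eqref{eq:can} with $Y(0)=(m(\lambda),1)^t$. Let $\vartheta(s,\lambda)=\arg(v+iy)$ be the continuous branch with $\vartheta(0,\lambda)\in(\pi/2,\pi)$. Since $\cot\vartheta=m_s\in\cN$, the angle $\vartheta$ is non-increasing in $\lambda$. As $\lambda\downarrow e_i$, it tends to the angle of a solution at $\lambda=e_i$ whose initial angle lies in $(\pi/2,\pi]$. That solution satisfies $y'=\cH_{12}y$, so its angle stays in $(0,\pi]$. Thus $\vartheta\le\pi$.

Next, $y'=\cH_{12}y+khv$ with $k>0$, so $y\exp(-\int\cH_{12})$ is non-decreasing while $v>0$. Hence $\vartheta$ never reaches $0$. It follows that $y\ge0$, and then $y>0$ on $[0,L)$ because zeros are sign changes. As $y'(0-)=km<0$, formula \eqref{eq:ground} gives $\ft_\lambda\ge0$. Letting $\lambda\uparrow\tilde e_i$, we obtain $\ft_{\tilde e_i}\ge0$.
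\end{proof}

\begin{proof}[Proof of (c)]
Choose balanced Hamiltonians $H^n$ generating the strings. Every subsequence has a further subsequence converging weakly-$*$ to a balanced $H$. By Lemma~\ref{lem:lp} and (a), $H$ generates the limit string. Along this subsequence $x_n(s)\to x(s)$ locally uniformly, so $\liminf L_n\ge L$. If $g$ is continuous with compact support in $[0,L)$, then by monotonicity of $x_n$ the functions $g(x_n(s))$ vanish outside a fixed bounded interval for large $n$. Therefore
\[
 \int g(x_n(s))H^n_j(s)\,ds\to\int g(x(s))H_j(s)\,ds=\int g\,d\mathsf H_j .\qedhere
\]
\end{proof}

The last argument also applies to $H^\varepsilon$. Moreover, $x(s)$ depends only on the string, being the generalized inverse of the distribution function of $\sum\tr\mathsf H_j$. This gives the following reconstruction procedure.
\begin{itemize}
\item[(1)] Compute $m=M/k$, or $m=i(1-r)/(1+r)$ if the reflection coefficient is given.
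\item[(2)] Construct $H^\varepsilon$ by the one-pole steps in the proof of existence.
\item[(3)] Find $L=\lim_{s\to\infty}\lim_{\varepsilon\to0}x_1^\varepsilon(s)$ and
\[
 \int g\,d\mathsf H_j=\lim_{\varepsilon\to0}\int_0^\infty g(x^\varepsilon_1(s))H^\varepsilon_j(s)\,ds .
\]
\item[(4)] Read off $\alpha_j$ and $\nu_j$ from \eqref{eq:meas}, and obtain $\sigma$ from \eqref{eq:riccati}.
\end{itemize}

We mention two applications. First, consider the following extension of \eqref{eq:HM} to the case of $N-1$ additional real poles:
\[
 -y''+\Bigl(q+2zp+\sum_{j=1}^{N-1}\Bigl(\frac{w_j}{d_j-z}-\frac{\gamma_j}{(d_j-z)^2}\Bigr)\Bigr)y=z^2y,
\]
with real $q,p,w_j\in H^{-1}_{\loc}[0,\infty)$ and measures $\gamma_j\ge0$. Suppose its form is non-negative at some point of each component of $\bR\setminus\{d_j\}$. Let $z_0$ be one of these points, and put $\psi=\theta(\cdot,z_0)>0$. The substitution $\lambda=1/(z_0-z)$, $y=\psi\tilde y$, $\tilde x=\int_0^x\psi^{-2}$ gives a definite string with the same Weyl function. The coefficient of $z^2$ becomes $\psi^4\,d\tilde x$, so the substitution can be undone. Hence, for given $z_0$ and $d_j$, the Weyl function determines $q$, $p$, and all $w_j$ and $\gamma_j$.

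Second, a layered Sellmeier medium obeys, at frequency $\varkappa$,
\[
 -y''=\varkappa^2\Bigl(f_0(x)+\sum_{j=1}^{N-1}\frac{f_j(x)}{1-\varkappa^2/\varkappa_j^2}\Bigr)y .
\]
This is \eqref{eq:main} with $\lambda=-\varkappa^{-2}$ and $\upsilon_j=0$. If all $f_j$ lie between two positive constants, the right-hand coefficient is negative just above each resonance $\varkappa_j$, so the string is definite. Given the resonance frequencies, one Weyl function thus determines all the profiles $f_j$.

\section{Inverse scattering for square-integrable coefficients}\label{sec:scat}

Write $\nu_j=\rho_j^2\,dx+\nu_j^{\mathrm s}$ with $\rho_j\ge0$ and $\nu_j^{\mathrm s}$ singular. The unperturbed equation $-y''=k^2y$ has $\alpha_j=0$ and $\nu_j=dx$. We measure the distance from it by
\[
 E=\sum_{j=1}^N\beta_j\Bigl(\int_0^\infty\bigl(\alpha_j^2+(\rho_j-1)^2\bigr)dx+\nu_j^{\mathrm s}([0,\infty))\Bigr)
\]
if $L=\infty$, and put $E=\infty$ if $L<\infty$. For $r$ analytic in $\bC_+$ with $|r|\le1$, let
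\[
 \mathcal I(r)=-\frac1\pi\int_{\bR}\log\bigl(1-|r(\lambda)|^2\bigr)\,d\lambda\in[0,\infty].
\]

\begin{theorem}\label{thm:scat}
Every $\be$-definite string satisfies $\mathcal I(r)=E$. The map sending a string to its reflection coefficient is a bijection of the $\be$-definite strings with $E<\infty$ onto the functions $r$ analytic in $\bC_+$ with $|r|\le1$ and $\mathcal I(r)<\infty$.
\end{theorem}

We follow the scheme of Killip and Simon \cite{KS}, combining a step-by-step sum rule with semicontinuity. It requires a local version of the Krein--de Branges formula for the exponential type. Put $\tau_j(s)=\int_0^s\sqrt{\det H_j}$.

\begin{lemma}\label{lem:type}
For every Hamiltonian, $\lim_{t\downarrow0}t\log\|T(s,c_j+it)\|=\tau_j(s)$.
\end{lemma}

\begin{proof}
At $\lambda=c_j+it$ we have $\zeta_j=i/t$, and the other $\zeta_l$ are bounded. From \eqref{eq:green} and $Y^*H_jY\ge2\sqrt{\det H_j}\,|[Y]|$, the solution with $Y(s)=(i,1)^t$ satisfies $[Y(0)]\ge\exp(2\tau_j(s)/t)$. This gives the lower bound.

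For a constant real matrix $Q>0$ with $\det Q=1$, we have $QJH_j+H_jJQ=\tr(Q^{-1}H_j)J$ and $2|[Y]|\le Y^*QY$. Hence
\[
 |(\log Y^*QY)'|\le t^{-1}\tr(Q^{-1}H_j)+O(1).
\]
So the upper limit is at most $\frac12\int_0^s\tr(Q^{-1}H_j)$ for every step function $Q$ with such values. Take $Q=S/\sqrt{\det S}$, where $S\ge\delta I$ are uniformly bounded step functions approximating $H_j+\delta I$ in $L^1$. Letting $\delta\to0$, we obtain the bound $\tau_j(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scat}]
By Theorem~\ref{thm:main}, only the identity needs proof. Take the Hamiltonian constructed in Lemma~\ref{lem:transf} and put
\[
 E(s)=s-2\sum_j\tau_j(s)=\sum_j\int_0^s\bigl(\tr H_j-2\sqrt{\det H_j}\bigr).
\]
Then $E(s)\uparrow E$. For $L=\infty$, this follows from \eqref{eq:meas} and the homogeneity of the integrand. For $L<\infty$, it follows from $\tr H_j-2\sqrt{\det H_j}\ge\frac12(H_j)_{22}-(H_j)_{11}$.

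Fix $s$ and let $r_s=(i-m_s)/(i+m_s)$. Take the solution with $v+iy=1$ and $v-iy=-r_s$ at the point $s$, and put $D=v(0)+iy(0)$. Then $D=D_0+D_1r_s$, where $D_0$ and $D_1$ are fixed linear combinations of the entries of $T(s,\cdot)$. Apply \eqref{eq:green} and \eqref{eq:cone} with $r_s$ replaced by an arbitrary point of the closed unit disc. This shows that, on $\Omega$,
\[
 |D_0|\ge1,\qquad |D_1|<|D_0|,\qquad \|T(s,\cdot)\|\asymp|D_0| .
\]

So $\log|D_0|$ is non-negative and harmonic in $\bC_+$, and continuous on $\Omega$. Its representing measure is absolutely continuous apart from atoms at the $c_j$, which are given by Lemma~\ref{lem:type}. The function $D/D_0$ has positive real part and is therefore outer. Denoting the Poisson integral by $\mathcal P$, we conclude that
\[
 \log|D|=\mathcal P[\log|D|]+\sum_j\tau_j(s)\im\zeta_j .
\]
For real $\lambda$ the quantity $[Y]$ is conserved, so $|D|^2(1-|r|^2)=1-|r_s|^2$ almost everywhere. With $f=-\log(1-|r|^2)$ and $f_s=-\log(1-|r_s|^2)$, this gives
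\begin{equation}\label{eq:step}
 \mathcal P[f](it)=\mathcal P[f_s](it)+2\log|D(it)|-2\sum_j\tau_j(s)\im\zeta_j(it).
\end{equation}

As $t\to\infty$, we have $\zeta_j(it)=i/t+O(t^{-2})$. Then \eqref{eq:can} yields
\[
 D_0(it)=1+\frac{s}{2t}+O(t^{-2}),\qquad D_1(it)=O(t^{-1}),\qquad r(it)-r_s(it)\to0 .
\]
Also $t\mathcal P[f](it)\uparrow\mathcal I(r)$ by monotone convergence, and likewise for $f_s$. Multiplying \eqref{eq:step} by $t$, we obtain, for any Hamiltonian,
\begin{equation}\label{eq:sum}
 \mathcal I(r)=\mathcal I(r_s)+E(s)\qquad\text{provided that }r(it)\to0 .
\end{equation}

Suppose $\mathcal I(r)<\infty$. As $|r|^2\le f$, the function $r$ belongs to the Hardy space $H^2(\bC_+)$, and so $r(it)\to0$. Now \eqref{eq:sum} gives $E\le\mathcal I(r)$.

Suppose $E<\infty$. Replace each $H_j$ on $(s,\infty)$ by $\frac12\beta_jI$; this constant Hamiltonian has Weyl function $i$. By \eqref{eq:sum}, the new reflection coefficient $r^{(s)}$ satisfies $\mathcal I(r^{(s)})=E(s)\le E$. Thus the $r^{(s)}$ are bounded in $H^2(\bC_+)$. By Lemma~\ref{lem:lp} they converge to $r$ pointwise in $\bC_+$, hence weakly in $L^2(\bR)$. The functional $\mathcal I$ is convex, and it is lower semicontinuous on $L^2(\bR)$ by Fatou's lemma. So it is weakly lower semicontinuous, and $\mathcal I(r)\le E$.

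If either of $\mathcal I(r)$ and $E$ is finite, both inequalities therefore apply, and $\mathcal I(r)=E$.
\end{proof}

\end{document}
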